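\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sgn}{Sgn}
\allowdisplaybreaks

\title{The exact stability region of the\\ multivariable super-twisting algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The super-twisting algorithm is a standard method for rejecting Lipschitz disturbances and for differentiating signals in finite time. Its multivariable version replaces the sign function by the unit vector field $x/|x|$. The stabilizing gains are known exactly in dimension one, but only sufficient conditions have been available in higher dimensions. We determine these gains in every dimension $n\ge2$: the algorithm is finite-time stable under all disturbances of norm at most $L$ if and only if $k_2>L$ and $k_1>\sqrt{k_2+L}-\sqrt{k_2-L}$. The threshold is attained by a uniformly rotating disturbance. It is strictly higher than in dimension one, and it is lower by a factor of at least $\sqrt2$ than what the usual quadratic Lyapunov functions can certify. In particular, Levant's standard gains are valid in every dimension. The proof builds invariant sets whose sections are balls, with diameters given by two extremal trajectories of the scalar algorithm.
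\end{abstract}

\setcounter{tocdepth}{2}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}\label{sec:intro}

\subsection{Background}

The super-twisting algorithm, due to \citet{Lev93}, is one of the most widely used methods of sliding mode control. It drives an output and its derivative to zero in finite time with a continuous input, in spite of an unknown Lipschitz disturbance. It also underlies the exact differentiator of \citet{Lev98} and the velocity observer of \citet{DFL05}. For systems with several coupled channels, \citet{NE14} proposed a version in which the sign function is replaced by a unit vector. Unlike a bank of scalar loops, this version does not depend on the choice of an orthonormal frame.

Write $|\cdot|$ for the Euclidean norm on $\R^n$ and $\Ball$ for the closed unit ball. Put $\Sgn(x)=\{x/|x|\}$ for $x\ne0$ and $\Sgn(0)=\Ball$. Given gains $k_1,k_2>0$ and a disturbance bound $L>0$, the closed loop of the multivariable algorithm, without additional linear terms, is
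\begin{equation}\label{eq:sta}
\dot x=-k_1\frac{x}{|x|^{1/2}}+z,\qquad
\dot z\in-k_2\Sgn(x)+d(t),\qquad |d(t)|\le L,
\end{equation}
where $x,z\in\R^n$ and $x/|x|^{1/2}$ is set to zero at $x=0$. A \emph{solution} is a locally absolutely continuous map $(x,z):[0,\infty)\to\R^{2n}$ that satisfies \eqref{eq:sta} almost everywhere for some measurable $d$; see \citet{Fil88} for existence. The same system describes the errors $x=y_0-y$ and $z=y_1-\dot y$ of the differentiator
\[
\dot y_0=-k_1\frac{y_0-y}{|y_0-y|^{1/2}}+y_1,\qquad \dot y_1\in-k_2\Sgn(y_0-y),
\]
when it is fed with a vector signal $y$ such that $|\ddot y|\le L$. The basic design question is to find the gains for which all solutions of \eqref{eq:sta} reach the origin in finite time.

For $n=1$ this question has been answered. The early proofs, such as those of \citet{Lev98} and \citet{DFL05}, compare solutions with a majorant curve in the phase plane. \citet{MO12} introduced strict Lyapunov functions that are quadratic in $(x/|x|^{1/2},z)$. \citet{SH17} proved that $k_2>L$ and $k_1>\sqrt{k_2+L}$ suffice, which covers the standard tuning
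\begin{equation}\label{eq:levant}
k_1=1.5\sqrt L,\qquad k_2=1.1L
\end{equation}
of \citet{Lev03}; see also \citet{ZMH26} for computer-certified Lyapunov functions at this tuning. Finally, \citet{SH18} obtained a necessary and sufficient condition by integrating the system under the worst disturbance, and \citet{FV23} gave a simpler real form of the criterion.

Majorant curves rely on the fact that a curve separates the phase plane, and this argument is lost when $n\ge2$. The multivariable theory has instead been built on Lyapunov functions, most often quadratic in $(x/|x|^{1/2},z)$, and on the resulting matrix inequalities; see \citet{NE14}, \citet{LM19}, \citet{MROF22} and \citet{GHN24}, as well as \citet{Ald26} and the preprint arXiv:2612.10115 for recent Lyapunov designs. These works allow for various generalizations of \eqref{eq:sta}, but their gain conditions are only sufficient. To our knowledge, the set of stabilizing gains has not been determined in any dimension $n\ge2$.

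\subsection{Contribution of the paper}

We determine this set for all $n\ge 2$ at once. We measure the state by $\N(x,z)=|x|^{1/2}+|z|$, which is homogeneous of degree one under the symmetry $(t,x,z)\mapsto(\lambda t,\lambda^2x,\lambda z)$ of \eqref{eq:sta}. We say that \eqref{eq:sta} is \emph{finite-time stable} if there are constants $C,\kappa>0$ such that every solution satisfies
\begin{equation}\label{eq:fts}
\N(x(t),z(t))\le\max\big\{C\,\N(x(0),z(0))-\kappa t,\ 0\big\},\qquad t\ge0 .
\end{equation}
For $k_2>L$, let
\begin{equation}\label{eq:kstar}
k_*=\sqrt{k_2+L}-\sqrt{k_2-L}.
\end{equation}
The following theorem collects the conclusions of Sections~\ref{sec:obstruction}--\ref{sec:extremal}.

\begin{theorem}\label{thm:main}
Let $k_1,k_2,L>0$.
\begin{enumerate}[label=(\roman*)]
\item If $k_2>L$ and $k_1>k_*$, then \eqref{eq:sta} is finite-time stable for every $n\ge1$. The constants in \eqref{eq:fts} can be chosen independently of $n$.
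\item Let $n\ge2$. If $k_2=L$, or if $k_2>L$ and $k_1=k_*$, then for every $\rho>0$ there is a constant or periodic solution with $|x(t)|=\rho$ for all $t$.
\item Let $n\ge2$. If $k_2<L$, or if $k_2>L$ and $k_1<k_*$, then there are unbounded solutions starting arbitrarily close to the origin.
\item For all $k_2>L$, there is $k_1<k_*$ such that \eqref{eq:sta} is finite-time stable for $n=1$.
\end{enumerate}
In particular, for $n\ge2$, the system is finite-time stable if and only if $k_2>L$ and $k_1>k_*$.
\end{theorem}

The stability region therefore shrinks between dimensions one and two, and does not change afterwards. By (iii) and (iv), gains that are safe for a scalar loop can make the vector loop diverge. On the other hand, $k_*<\sqrt{k_2+L}$, so that the sufficient condition of \citet{SH17} remains valid in every dimension. So does the tuning \eqref{eq:levant}, for which $k_*\approx1.133\sqrt L$. This tuning is out of reach of quadratic Lyapunov functions, because Proposition~\ref{prop:quadratic} below shows that they require $k_1\ge\sqrt2\,k_*\approx1.602\sqrt L$. The theorem also gives the exact gain condition for the vector differentiator above. It concerns \eqref{eq:sta} only: we do not treat uncertain input matrices, additional linear terms, or disturbances in the equation for $x$.

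Parts (ii) and (iii) follow from explicit rotating solutions, given in Section~\ref{sec:obstruction}. The main work is to prove that no disturbance does better than a uniform rotation. Section~\ref{sec:criterion} reduces this to differential inequalities for two functions of one variable. Section~\ref{sec:extremal} shows that two extremal trajectories of the scalar algorithm satisfy these inequalities. All proofs are in the appendix.

\section{Rotating disturbances and quadratic Lyapunov functions}\label{sec:obstruction}

When $n\ge2$, a disturbance can keep a constant angle with $x$ while $x$ turns around the origin. To describe such solutions, we identify a two-dimensional subspace of $\R^n$ with $\mathbb C$.

\begin{proposition}\label{prop:spiral}
Let $n\ge2$. Assume that $\mu\ge0$ and $\omega\in\R$ satisfy
\begin{equation}\label{eq:spiral}
\big|k_2+(k_1+2\mu+i\omega)(\mu+i\omega)\big|\le L .
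\end{equation}
Let $r(t)=r_0+\mu t$ with $r_0>0$, and let $\phi(t)=\int_0^t\omega/r(s)\,ds$. Then
\[
x=r^2e^{i\phi},\qquad z=(k_1+2\mu+i\omega)\,r\,e^{i\phi}
\]
is a solution of \eqref{eq:sta}. Condition \eqref{eq:spiral} holds with $\mu=0$ for some $\omega$ under the assumptions of Theorem~\ref{thm:main}(ii), and for some $\mu>0$ and some $\omega$ under those of Theorem~\ref{thm:main}(iii).
\end{proposition}

For $\mu=0$, condition \eqref{eq:spiral} reads $|k_2-\omega^2+ik_1\omega|\le L$. Its failure for all $\omega$ is the classical circle criterion for the linear oscillator $\ddot x+k_1\dot x+(k_2+\Delta(t))x=0$ with $|\Delta(t)|\le L$; see \citet[Section~7.1]{Kha02}. Theorem~\ref{thm:main} thus says that this linear criterion is exact for the nonlinear system \eqref{eq:sta} when $n\ge2$.

One might try to deduce sufficiency from the linear theory through the variable $\zeta=x/|x|^{1/2}$, in the manner of \citet{MO12}. However, the differential of $x\mapsto\zeta$ is only half as large in the radial direction as in the tangential ones, and this causes a definite loss.

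\begin{proposition}\label{prop:quadratic}
Let $n\ge1$ and $k_2>L$. Assume that a positive definite quadratic form in $(\zeta,z)$ is non-increasing along all solutions of \eqref{eq:sta} as long as $x\ne0$. Then $k_1\ge\sqrt2\,k_*$.
\end{proposition}

\section{A stability criterion in terms of two scalar functions}\label{sec:criterion}

For $x\neq0$, write $\rho=|x|$ and $u=x/|x|$. We look for an invariant set whose section at $x$ is the ball having the segment from $b(\rho)u$ to $a(\rho)u$ as a diameter. The following definition lists what is needed from $a$ and $b$. The numbers $m^2$ and $M^2$ in it should be thought of as slightly below $k_2-L$ and slightly above $k_2+L$, respectively.

\begin{definition}\label{def:profile}
Fix $k_1,m,M>0$. An \emph{$(m,M)$-profile} consists of a number $R>0$ and of two $C^1$ functions $a,b$, defined on an open interval containing $(0,R]$, with the following properties.
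\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $a>b$ on $(0,R]$, and $a(R)<k_1\sqrt R$.
\item\label{P2} The limits $A=a(0+)$ and $B=-b(0+)$ are finite and satisfy $A>B>0$. The functions $\rho a'(\rho)$ and $\rho b'(\rho)$ are bounded on $(0,R]$.
\item\label{P3} $a'(\rho)\big(a(\rho)-k_1\sqrt\rho\big)\ge-m^2$ and $b'(\rho)\big(k_1\sqrt\rho-b(\rho)\big)\ge M^2$ on $(0,R]$.
\end{enumerate}
The profile is \emph{round} if, in addition,
\begin{enumerate}[label=(P\arabic*),resume]
\item\label{P4} $a(\rho)+b(\rho)\ge\rho\big(a'(\rho)+b'(\rho)\big)$ on $(0,R]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:criterion}
Assume that $m^2<k_2-L$ and $k_2+L<M^2$. If an $(m,M)$-profile exists, then \eqref{eq:sta} is finite-time stable for $n=1$. If a round $(m,M)$-profile exists, then \eqref{eq:sta} is finite-time stable for every $n\ge1$, with constants that do not depend on $n$.
\end{theorem}

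Conditions \ref{P1}--\ref{P3} are a form of the majorant curve argument recalled in Section~\ref{sec:intro}. The curve $z=a(\rho)$ bounds the scalar solutions that move away from $x=0$, the curve $z=b(\rho)$ bounds those that come back, and $A>B$ means that speed is lost from one crossing to the next. The passage to higher dimensions rests on \ref{P4}. The outward speed of a solution across the boundary of the ball is bounded by a quadratic polynomial in the cosine of the angle between $u$ and the normal to the ball. Condition \ref{P4} makes this polynomial convex. It is then enough to check its sign at the two poles of the ball, where the dynamics is scalar.

\section{Extremal profiles}\label{sec:extremal}

We now produce round profiles when $k_1=M-m$, which is the relation that corresponds to the threshold \eqref{eq:kstar}. We take equality in \ref{P3}, and we start the two curves at $\rho=1$ from the values $a=k_1+m$ and $b=k_1-M$. When $k_1=M-m$, the resulting ball at $\rho=1$ contains on its boundary the critical circular motion of Section~\ref{sec:obstruction}, for the limiting values $k_2-L=m^2$ and $k_2+L=M^2$.

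For $t>0$ and $\theta>0$, let
\[
w(t)=t-1+\frac2t,\qquad J(t)=\frac{(t-1)^2}{t},\qquad S_\theta(t)=\int_1^t\frac{d\tau}{w(\tau)+\theta}.
\]
Since $w\ge2\sqrt2-1>0$, the function $S_\theta$ is an increasing bijection from $(0,\infty)$ to $(-s_\theta,\infty)$, where $s_\theta=\int_0^1(w+\theta)^{-1}$ is finite and strictly decreasing in $\theta$. The function $p_\theta(s)=S_\theta^{-1}(-s)$, defined for $s<s_\theta$, solves
\begin{equation}\label{eq:ode}
p_\theta'=-\big(w(p_\theta)+\theta\big),\qquad p_\theta(0)=1,
\end{equation}
and decreases from $\infty$ to $0$. We also set
\begin{equation}\label{eq:psi}
\psi(\theta)=\lim_{t\to\infty}\big(\log t-S_\theta(t)\big)=\int_1^\infty\Big(\frac1t-\frac1{w(t)+\theta}\Big)dt ,
\end{equation}
so that $e^sp_\theta(s)\to e^{\psi(\theta)}$ as $s\to-\infty$. The curves $a$ and $b$ will be expressed through $p_\theta$ and $p_{1/\theta}$, with $\theta=M/m$. Conditions \ref{P2} and \ref{P4} then reduce to the two parts of the following comparison theorem.

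\begin{theorem}\label{thm:comparison}
Let $\theta>1$. Then
\begin{enumerate}[label=(\roman*)]
\item $\psi(\theta)-\psi(1/\theta)>\log\theta$;
\item $J(p_\theta(s))\ge\theta\,J(p_{1/\theta}(s))$ for all $s<s_\theta$.
\end{enumerate}
\end{theorem}

There is little room in (i): as $\theta\downarrow1$, the ratio of its two sides tends to $\frac13+\frac1{\sqrt2}\arctan\sqrt2\approx1.009$. Part (ii) is deduced from (i) by showing that the difference of two travel times for \eqref{eq:ode} has no negative interior minimum. Together, they give the required profiles.

\begin{proposition}\label{prop:profile}
Let $m>0$ and $0<k_1<M$.
\begin{enumerate}[label=(\roman*)]
\item An $(m,M)$-profile exists whenever
\begin{equation}\label{eq:AB}
m\,e^{\psi(1+k_1/m)}>M\,e^{\psi(1-k_1/M)} .
\end{equation}
\item If $k_1=M-m$, then \eqref{eq:AB} holds and the profile can be chosen round.
\end{enumerate}
\end{proposition}

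Part (ii) and Theorem~\ref{thm:criterion} yield Theorem~\ref{thm:main}(i). Because \eqref{eq:AB} is a strict inequality, it survives a small decrease of $k_1$. Roundness is not needed when $n=1$, which explains Theorem~\ref{thm:main}(iv).

\appendix
\section{Proofs}

\subsection{Proofs for Section~\ref{sec:obstruction}}

\begin{proof}[Proof of Proposition~\ref{prop:spiral}]
Differentiation gives
\[
\dot x=(2\mu+i\omega)re^{i\phi}=-k_1re^{i\phi}+z,\qquad
\dot z=(k_1+2\mu+i\omega)(\mu+i\omega)e^{i\phi}.
\]
Since $x/|x|=e^{i\phi}$ and $|x|^{1/2}=r$, system \eqref{eq:sta} holds with a disturbance whose norm is the left side of \eqref{eq:spiral}.

If $k_2\le L$, then $\mu=\omega=0$ satisfies \eqref{eq:spiral}, strictly so if $k_2<L$. Suppose now that $k_2>L$ and $k_1\le k_*$. As $k_*^2=2k_2-2\sqrt{k_2^2-L^2}$, we may define $\omega>0$ by
\[
\omega^2=k_2-k_1^2/2\ \ge\ \sqrt{k_2^2-L^2}.
\]
For $\mu=0$, the square of the left side of \eqref{eq:spiral} is
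\[
(k_2-\omega^2)^2+k_1^2\omega^2=k_2^2-\omega^4\le L^2,
\]
and the inequality is strict if $k_1<k_*$. In both strict cases, \eqref{eq:spiral} persists for small $\mu>0$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
Solutions of the scalar system, placed on a line through the origin, are solutions in $\R^n$. We may therefore assume that $n=1$, and normalize the form as $V=\alpha\zeta^2-2\beta\zeta z+z^2$. For $\sigma\in[k_2-L,k_2+L]$, the disturbance $d=(k_2-\sigma)x/|x|$ is admissible. It gives
\[
|x|^{1/2}\dot\zeta=\tfrac12(z-k_1\zeta),\qquad |x|^{1/2}\dot z=-\sigma\zeta,
\]
and therefore
\[
|x|^{1/2}\dot V=-(\alpha k_1-2\beta\sigma)\zeta^2+(\alpha+\beta k_1-2\sigma)\zeta z-\beta z^2 .
\]
This form is negative semidefinite by assumption. Its discriminant is thus non-positive, which reads
\[
4\sigma^2-4\sigma(\alpha+\beta k_1-2\beta^2)+(\alpha-\beta k_1)^2\le0 .
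\]
The left side, as a polynomial in $\sigma$, must then have real roots $\sigma_-\le k_2-L$ and $\sigma_+\ge k_2+L$. Their product is non-negative, so $\sigma_-\ge0$. It follows that
\[
k_*^2\le\big(\sqrt{\sigma_+}-\sqrt{\sigma_-}\big)^2
=\alpha+\beta k_1-2\beta^2-|\alpha-\beta k_1|
\le2\beta k_1-2\beta^2\le k_1^2/2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $\delta=\min\{k_2-L-m^2,\ M^2-k_2-L\}>0$. For $\lambda>0$, put
\[
a_\lambda(\rho)=\lambda a(\rho/\lambda^2),\qquad b_\lambda(\rho)=\lambda b(\rho/\lambda^2),\qquad
c_\lambda=\frac{a_\lambda+b_\lambda}2,\qquad f_\lambda=\frac{a_\lambda-b_\lambda}2 .
\]
The pair $(a_\lambda,b_\lambda)$ satisfies \ref{P3} on $(0,\lambda^2R]$, and also \ref{P4} if the profile is round. Moreover, $\partial_\lambda a_\lambda(\rho)=a(\sigma)-2\sigma a'(\sigma)$ with $\sigma=\rho/\lambda^2$, and likewise for $b$. By \ref{P2}, there is thus $C_0>0$ such that $|\partial_\lambda a_\lambda|\le C_0$ and $|\partial_\lambda b_\lambda|\le C_0$ on $(0,\lambda^2R]$. Using \ref{P1}, we fix $\eps>0$ so small that
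\begin{equation}\label{eq:eps}
\eps C_0<\delta,\qquad a(R)-k_1\sqrt R+2\eps R<0 .
\end{equation}
Define
\[
\K_\lambda=\Big\{(x,z):0<|x|\le\lambda^2R,\ \Big|z-c_\lambda(|x|)\frac x{|x|}\Big|\le f_\lambda(|x|)\Big\}\cup\big\{(0,z):|z|\le\lambda B\big\}.
\]
The functions $a$ and $b$ are bounded on $(0,R]$, and $f_1-|c_1|\to B>0$ at the origin. By scaling, there are therefore $C_1,C_2>0$ such that
\begin{equation}\label{eq:sandwich}
\{\N\le\lambda/C_2\}\subset\K_\lambda\subset\{\N\le C_1\lambda\}\qquad\text{for all }\lambda>0 .
\end{equation}
None of the constants above depends on $n$.

Consider a solution with $(x(0),z(0))\in\K_{\lambda_0}$, and let $\lambda(t)=\lambda_0-\eps t$. We shall prove that
\begin{equation}\label{eq:inv}
(x(t),z(t))\in\K_{\lambda(t)}\qquad\text{for }0\le t<\lambda_0/\eps .
\end{equation}
The first equation of \eqref{eq:sta} has a continuous right side, so $x$ is of class $C^1$. Where $x\ne0$, the functions $\rho=|x|$ and $u=x/|x|$ satisfy
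\begin{equation}\label{eq:polar}
\dot\rho=\ip zu-k_1\sqrt\rho,\qquad \dot u=\frac{z-\ip zu u}{\rho}.
\end{equation}
Below, $c$ and $f$ stand for $c_{\lambda(t)}(\rho(t))$ and $f_{\lambda(t)}(\rho(t))$, and primes denote derivatives in $\rho$. We set $g(t)=|z-cu|-f$ whenever this is defined.

\medskip
\noindent\emph{Step 1. The lateral boundary.}
Suppose that $0<\rho\le\lambda^2R$ and $g=0$ at a time $t_0$. We claim that $g$ is strictly decreasing near $t_0$.

Since $f>0$, the unit vector $\nu=(z-cu)/|z-cu|$ is defined and continuous near $t_0$. Let $\gamma=\ip\nu u\in[-1,1]$. Near $t_0$, the function $g$ is absolutely continuous and $\ip\nu{\dot z}\le L-k_2\gamma$ almost everywhere. Hence $\dot g\le h$ almost everywhere near $t_0$, where
\[
h=L-k_2\gamma-(\gamma c'+f')\dot\rho-c\ip\nu{\dot u}+\eps\big(\gamma\,\partial_\lambda c+\partial_\lambda f\big)
\]
is a continuous function of time. It suffices to show that $h(t_0)<0$.

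At time $t_0$ we have $z=cu+f\nu$. By \eqref{eq:polar}, it follows that $\dot\rho=c+\gamma f-k_1\sqrt\rho$ and $\ip\nu{\dot u}=f(1-\gamma^2)/\rho$. In addition,
\[
\gamma\,\partial_\lambda c+\partial_\lambda f=\frac{1+\gamma}2\,\partial_\lambda a_\lambda-\frac{1-\gamma}2\,\partial_\lambda b_\lambda\le C_0 .
\]
Thus $h(t_0)\le H(\gamma)+\eps C_0$, where
\[
H(\gamma)=L-k_2\gamma-(\gamma c'+f')(c+\gamma f-k_1\sqrt\rho)-\frac{cf}\rho(1-\gamma^2).
\]
Condition \ref{P3} gives
\begin{align*}
H(1)&=L-k_2-a_\lambda'(a_\lambda-k_1\sqrt\rho)\le L-k_2+m^2\le-\delta,\\
H(-1)&=L+k_2-b_\lambda'(k_1\sqrt\rho-b_\lambda)\le L+k_2-M^2\le-\delta .
\end{align*}
If $n=1$, then $\gamma=\pm1$. If the profile is round, then the coefficient $f(c/\rho-c')$ of $\gamma^2$ in $H$ is non-negative by \ref{P4}, so that $H$ is convex. In both cases $H(\gamma)\le-\delta$, and $h(t_0)<0$ by \eqref{eq:eps}.

\medskip
\noindent\emph{Step 2. The outer boundary.}
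Suppose that $\rho=\lambda^2R$ and $g\le0$ at time $t_0$. Then $\ip zu\le c+f=\lambda a(R)$. By \eqref{eq:polar} and \eqref{eq:eps}, we have at $t_0$
\[
\frac{d}{dt}\big(\rho-\lambda^2R\big)\le\lambda\big(a(R)-k_1\sqrt R+2\eps R\big)<0 .
\]

\medskip
\noindent\emph{Step 3. Passage through $x=0$.}
Suppose that $x(t_0)=0$ and $z_0=z(t_0)\ne0$. Then $\dot x(t_0)=z_0$. Hence $x\ne0$ in a punctured neighbourhood of $t_0$, and $u(t)\to\pm z_0/|z_0|$ as $t\to t_0\pm$. With $\lambda=\lambda(t_0)$, we also have $c\to\lambda(A-B)/2>0$ and $f\to\lambda(A+B)/2$. The one-sided limits of $g$ are therefore
\begin{equation}\label{eq:jump}
g(t_0-)=|z_0|-\lambda B,\qquad g(t_0+)=\max\big\{|z_0|-\lambda A,\ -|z_0|-\lambda B\big\},
\end{equation}
the first one being considered only if $t_0>0$. As $A>B$, the inequality $|z_0|\le\lambda B$ implies that $g(t_0+)<0$.

\medskip
\noindent\emph{Step 4. Conclusion.}
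Suppose that \eqref{eq:inv} fails, and let $T<\lambda_0/\eps$ be the infimum of the times at which it does. We first check that the state belongs to $\K_{\lambda(T)}$ at time $T$. This is clear if $T=0$ or if the state is the origin. Otherwise, it follows from continuity when $x(T)\ne0$, and from the first limit in \eqref{eq:jump} when $x(T)=0$.

Next, the state remains in $\K_{\lambda(t)}$ for $t$ slightly larger than $T$. If $x(T)\ne0$, each of the constraints $g\le0$ and $\rho\le\lambda^2R$ persists, by continuity if it is strict at time $T$, and by Step 1 or Step 2 if it is an equality. If $x(T)=0$ and $z(T)\ne0$, we use Step 3. If the state is the origin, we use \eqref{eq:sandwich}. This contradicts the definition of $T$ and proves \eqref{eq:inv}.

Finally, let $\N_0=\N(x(0),z(0))$. By \eqref{eq:sandwich} and \eqref{eq:inv}, every $\lambda_0>0$ with $\lambda_0\ge C_2\N_0$ satisfies
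\[
\N(x(t),z(t))\le C_1(\lambda_0-\eps t)\qquad\text{for }0\le t\le\lambda_0/\eps,
\]
where the endpoint is included by continuity. For a given $t>0$, the choice $\lambda_0=\max\{C_2\N_0,\eps t\}$ gives \eqref{eq:fts} with $C=C_1C_2$ and $\kappa=C_1\eps$. The case $t=0$ follows by continuity.\qed

\subsection{Proofs for Section~\ref{sec:extremal}}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(i)]
Differentiating \eqref{eq:psi} under the integral sign, we find
\[
\theta\frac{d}{d\theta}\big(\psi(\theta)-\psi(1/\theta)\big)=\int_1^\infty G_\theta(w(t))\,dt,
\qquad
G_\theta(v)=\frac{\theta}{(v+\theta)^2}+\frac{\theta^{-1}}{(v+\theta^{-1})^2}.
\]
Both sides of (i) vanish at $\theta=1$. It is thus enough to show that this integral exceeds $1$ for every $\theta\ge1$.

For $\theta=1$, it equals
\[
\int_1^\infty\frac{2t^2}{(t^2+2)^2}\,dt
=\Big[\frac1{\sqrt2}\arctan\frac t{\sqrt2}-\frac t{t^2+2}\Big]_1^\infty
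=\frac13+\frac{\arctan\sqrt2}{\sqrt2}.
\]
This is larger than $1$, because
\[
\arctan\sqrt2=\frac\pi4+\frac12\arcsin\frac13>\frac\pi4+\frac16>0.95>\frac{2\sqrt2}3 .
\]

We reduce the general case to this one. Let $\chi$ be the density of the image of Lebesgue measure on $(1,\infty)$ under $w$. The minimum of $w$ is $v_0=2\sqrt2-1>1$, and $w$ maps $(\sqrt2,\infty)$ onto $(v_0,\infty)$ with $0<w'<1$. Hence $\chi=0$ on $(1,v_0)$ and $\chi\ge1$ on $(v_0,\infty)$. Since $\int_1^\infty G_\theta(v)\,dv=1$, we have
\[
\int_1^\infty G_\theta(w(t))\,dt-1=\int_1^\infty G_\theta(v)\big(\chi(v)-1\big)\,dv .
\]
With $\xi=(v-1)/(v+1)$ and $\tau=(\theta-1)/(\theta+1)$, both in $[0,1)$, we can write
\[
\frac{G_\theta(v)}{G_1(v)}=\frac{1-\tau^2}2\Big(\frac1{(1-\xi\tau)^2}+\frac1{(1+\xi\tau)^2}\Big).
\]
This ratio is positive and non-decreasing in $v\ge1$. As $\chi-1$ is negative below $v_0$ and non-negative above it, we obtain
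\[
\int_1^\infty G_\theta\,(\chi-1)\ \ge\ \frac{G_\theta(v_0)}{G_1(v_0)}\int_1^\infty G_1\,(\chi-1)\ >\ 0 .\qedhere
\]
\end{proof}

The proof of part (ii) uses the following monotonicity property. Note that $J$ decreases from $\infty$ to $0$ on $(0,1]$ and increases from $0$ to $\infty$ on $[1,\infty)$.

\begin{lemma}\label{lem:Gamma}
Let $\theta>1$. Along the curve $\{(p,q):p>q>1,\ J(p)=\theta J(q)\}$, the function
\[
\Gamma(p,q)=\frac1{p-1}+\frac1{q-1}-\frac6{p^2+q^2-2}
\]
is strictly decreasing in $q$.
\end{lemma}

\begin{proof}
Parametrize the curve by $\tau=\log J(q)$. Then
\[
\frac{dp}{d\tau}=\frac{p(p-1)}{p+1},\qquad\frac{dq}{d\tau}=\frac{q(q-1)}{q+1}.
\]
Put $U=p^2-1$ and $V=q^2-1$. Using $(t+1)^2\ge4t$, we get
\[
\frac{d\Gamma}{d\tau}
=-\frac pU-\frac qV+\frac{12}{(U+V)^2}\Big(\frac{p^2U}{(p+1)^2}+\frac{q^2V}{(q+1)^2}\Big)
\le-\frac pU-\frac qV+\frac{3(pU+qV)}{(U+V)^2}.
\]
Expanding gives
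\[
(U+V)^2\Big(\frac pU+\frac qV\Big)-3(pU+qV)=\frac{pV^2}U+\frac{qU^2}V-2(p-q)(U-V).
\]
Since $V<q^2$ and $U>p^2-q^2>2q(p-q)$, we have
\[
\frac{qU^2}V>\frac{U^2}q>2(p-q)U>2(p-q)(U-V).
\]
Therefore $d\Gamma/d\tau<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}(ii)]
For $q>0$, let $\varphi(q)$ be the solution of $J(\varphi(q))=\theta J(q)$ that lies on the same side of $1$ as $q$, with $\varphi(1)=1$. The function
\[
D(q)=S_{1/\theta}(q)-S_\theta(\varphi(q))
\]
is continuous on $(0,\infty)$ and vanishes at $1$. We shall show that
\begin{equation}\label{eq:D}
D\le0\ \text{ on }(0,1),\qquad D\ge0\ \text{ on }(1,\infty).
\end{equation}
This implies the result. Indeed, let $s<s_\theta$ and $q=p_{1/\theta}(s)$. Then
\[
S_\theta(p_\theta(s))=-s=S_{1/\theta}(q)=S_\theta(\varphi(q))+D(q).
\]
By \eqref{eq:D}, either $p_\theta(s)\le\varphi(q)\le1$ or $p_\theta(s)\ge\varphi(q)\ge1$. In both cases, $J(p_\theta(s))\ge J(\varphi(q))=\theta J(q)$.

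\medskip
\noindent\emph{Step 1. The sign of $D'$.}
Let $q\ne1$, and write $p=\varphi(q)$ and $E=J(q)+1+1/\theta$. From $w(t)=J(t)+1+1/t$, we obtain
\[
w(q)+\frac1\theta=E+\frac1q,\qquad w(p)+\theta=\theta\Big(E+\frac1{\theta p}\Big).
\]
Moreover, $\varphi'(q)=\theta|1-q^{-2}|/|1-p^{-2}|$. Consequently, $D'(q)$ has the same sign as
\[
F=|1-p^{-2}|\Big(E+\frac1{\theta p}\Big)-|1-q^{-2}|\Big(E+\frac1q\Big).
\]

\medskip
\noindent\emph{Step 2. The interval $(0,1)$.}
Here $p<q<1$. We have $|1-t^{-2}|=\sqrt{J(t)}\,(1+t)t^{-3/2}$, and $(1+t)t^{-3/2}$ is decreasing. Hence
\[
|1-p^{-2}|\ge\sqrt\theta\,|1-q^{-2}| .
\]
In addition, $\sqrt\theta E\ge J(q)+\sqrt\theta+1/\sqrt\theta\ge J(q)+2>1/q$. It follows that
\[
\sqrt\theta\Big(E+\frac1{\theta p}\Big)-\Big(E+\frac1q\Big)\ \ge\ (\sqrt\theta-1)\Big(E-\frac1{\sqrt\theta\,q}\Big)\ >\ 0 .
\]
Thus $F>0$, and $D$ is increasing on $(0,1)$. Since $D(1)=0$, the first half of \eqref{eq:D} follows.

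\medskip
\noindent\emph{Step 3. The interval $(1,\infty)$.}
Here $p>q>1$. Collecting the terms in $1/\theta$, we have
\[
F=\Big(\frac1{q^2}-\frac1{p^2}\Big)\Big(q-1+\frac1q\Big)-\frac1q+\frac1{q^3}
+\frac1\theta\Big(\frac1{q^2}-\frac1{p^2}+\frac1p-\frac1{p^3}\Big).
\]
We substitute $1/\theta=p(q-1)^2/\big(q(p-1)^2\big)$ and clear denominators:
\begin{align*}
p^2q^3(p-1)^2F
&=(p-1)^2\big[p^2(2-q)-q^2(q^2-q+1)\big]+(q-1)^2\big[p^3+q^2(p^2-p-1)\big]\\
&=(p-q)\Big[(p^2+q^2-2)\big(p+q-2-(p-1)(q-1)\big)-6(p-1)(q-1)\Big]\\
&=(p-q)(p-1)(q-1)(p^2+q^2-2)\big(\Gamma(p,q)-1\big).
\end{align*}
By Lemma~\ref{lem:Gamma}, $D'$ can change sign at most once on $(1,\infty)$, and only from positive to negative. Therefore $D\ge\min\{D(1),D(\infty)\}$ on this interval. Since $\varphi(q)/q\to\theta$ as $q\to\infty$, definition \eqref{eq:psi} and part (i) give
\[
D(\infty)=\psi(\theta)-\psi(1/\theta)-\log\theta>0 .
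\]
This proves the second half of \eqref{eq:D}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Let $\theta_1=1+k_1/m$ and $\theta_2=1-k_1/M$, so that $0<\theta_2<1<\theta_1$. Write $p=p_{\theta_1}(s)$ and $q=p_{\theta_2}(s)$, where $s=\frac12\log\rho$, and set
\[
a(\rho)=\sqrt\rho\,(k_1+mp),\qquad b(\rho)=\sqrt\rho\,(k_1-Mq).
\]
The function $a$ is defined on $(0,\rho_*)$, with $\rho_*=\exp(2s_{\theta_1})$. Since $s_{\theta_2}>s_{\theta_1}$, the function $b$ is smooth on a strictly larger interval, and $b(\rho_*)<k_1\sqrt{\rho_*}$.

\medskip
\noindent\emph{Step 1. The interval $(0,\rho_*)$.}
From \eqref{eq:ode} we get
\begin{equation}\label{eq:ab}
a'(\rho)=-\frac m{p\sqrt\rho},\qquad b'(\rho)=\frac M{q\sqrt\rho}.
\end{equation}
Both conditions in \ref{P3} thus hold with equality, the second one on the whole domain of $b$. Clearly $a>b$ on $(0,\rho_*)$. As $\rho\to0$, both $\rho a'$ and $\rho b'$ tend to zero, while
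\[
a\to A=me^{\psi(\theta_1)},\qquad b\to-B=-Me^{\psi(\theta_2)} .
\]
The inequality $A>B$ is exactly \eqref{eq:AB}.

Suppose that $k_1=M-m$, and let $\theta=M/m$. Then $\theta_1=\theta$ and $\theta_2=1/\theta$, so that \eqref{eq:AB} follows from Theorem~\ref{thm:comparison}(i). Furthermore, by \eqref{eq:ab} and Theorem~\ref{thm:comparison}(ii),
\begin{align*}
a+b-\rho(a'+b')
&=\sqrt\rho\,\Big(2k_1+m\big(p+p^{-1}\big)-M\big(q+q^{-1}\big)\Big)\\
&=\sqrt\rho\,\big(mJ(p)-MJ(q)\big)\ \ge\ 0 .
\end{align*}
Hence \ref{P4} holds on $(0,\rho_*)$ in this case.

\medskip
\noindent\emph{Step 2. Modification near $\rho_*$.}
It remains to arrange that $a(R)<k_1\sqrt R$. For small $\eta>0$, let $\rho_0<\rho_*$ be the point at which $p=\eta$, and let $R=(1+2\eta^2)\rho_0$. Both $\rho_0$ and $R$ tend to $\rho_*$ as $\eta\to0$. For $\rho\ge\rho_0$, we replace $a$ by its tangent line at $\rho_0$:
\[
a(\rho)=(k_1+m\eta)\sqrt{\rho_0}-\frac m{\eta\sqrt{\rho_0}}\,(\rho-\rho_0).
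\]
The new function is of class $C^1$, and $a(R)=(k_1-m\eta)\sqrt{\rho_0}<k_1\sqrt R$.

We check the other conditions on $[\rho_0,R]$. There we have $a-k_1\sqrt\rho\le m\eta\sqrt{\rho_0}$, whence $a'(a-k_1\sqrt\rho)\ge-m^2$. As $\eta\to0$, the values of $a$ on this interval converge uniformly to $k_1\sqrt{\rho_*}>b(\rho_*)$, so that $a>b$ for small $\eta$. Finally, $a-\rho a'\ge m\sqrt{\rho_0}/\eta$ tends to infinity, whereas $b-\rho b'$ stays bounded. Hence \ref{P4} holds on $[\rho_0,R]$ for small $\eta$. Together with Step 1, this proves both parts of the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For (i), the assumption $k_1>k_*$ allows us to choose $m\in(0,\sqrt{k_2-L})$ such that $M=m+k_1$ exceeds $\sqrt{k_2+L}$. Proposition~\ref{prop:profile}(ii) provides a round $(m,M)$-profile, and Theorem~\ref{thm:criterion} applies.

Parts (ii) and (iii) follow from Proposition~\ref{prop:spiral}. For (ii), we take $\mu=0$ and $r_0=\sqrt\rho$. For (iii), we take $\mu>0$ and $r_0$ arbitrarily small.

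For (iv), Proposition~\ref{prop:profile}(ii) shows that \eqref{eq:AB} holds at
\[
(k_1,m,M)=\big(k_*,\ \sqrt{k_2-L},\ \sqrt{k_2+L}\big).
\]
Since $\psi$ is continuous, \eqref{eq:AB} also holds at a nearby triple with $0<k_1<k_*$, $0<m<\sqrt{k_2-L}$ and $M>\sqrt{k_2+L}$. Proposition~\ref{prop:profile}(i) then provides an $(m,M)$-profile, and Theorem~\ref{thm:criterion} gives finite-time stability for $n=1$.\qed

\end{document}
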